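\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}

\def\eqn#1{(\ref{eq:#1})}
\DeclareMathOperator{\ord}{ord}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[Hankel determinants and odd $q$-zeta values]
      {Hankel determinants and the irrationality of odd $q$-zeta values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\zeta_q(s)=\sum_{n\ge1}\sigma_{s-1}(n)q^n$, where $1/q$ is an integer other than
$0,\pm1$. We prove that each of $\zeta_q(5)$ and $\zeta_q(7)$ is irrational for infinitely
many such $q$. The tool is a Hankel determinant built from rational
functions. We first use well-poised symmetry to show that, for every $q$ and
every odd $s\ge5$, the number $\zeta_q(j)$ is irrational for some odd $j$ with
$s\le j<16(s-2)/3$. We then pass to a degenerate case and show that, for $s=5$ and for
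$s=7$, at least two of $\zeta_q(s),\zeta_{-q}(s),\zeta_{q^2}(s),\zeta_{q^4}(s)$ are
irrational.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:1}

Two sequences $\alpha_n,\beta_n$ make up a WP--Bailey pair \cite{An} when
\begin{equation}
\beta_n=\sum_{j=0}^n\frac{(k/a)_{n-j}\,(k)_{n+j}}{(q)_{n-j}\,(aq)_{n+j}}\,\alpha_j,
\label{eq:1.1}
\end{equation}
where $(x)_n=(x;q)_n=\prod_{u=0}^{n-1}(1-xq^u)$. The classical Bailey pair is the case
$k=0$. Andrews and Berkovich \cite{AB} showed how much is gained when the extra parameter
$k$ may change from one step to the next. Products of the same shape as the kernel occur below in a Diophantine question.

Put $k=aq^{i+1}$ and $x=q^j$. The kernel in \eqn{1.1} becomes
$W_i(q^{n+1})/((q)_i(aq)_i)$, where
\begin{equation}
W_i(b)=(b/x)_i(abx)_i=\prod_{u=0}^{i-1}(1-bq^uy+ab^2q^{2u}),\qquad y=ax+\frac1x .
\label{eq:1.2}
\end{equation}
So the kernel is a polynomial in $y$. It is invariant under the well-poised reflection
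$x\mapsto1/(ax)$, and it vanishes on a geometric progression whose position and length we
can choose. Products of such polynomials will supply our denominators and our triangular bases. A
Hankel determinant is the same in every monic triangular basis, so the basis can be changed
from one estimate to the next.

The numbers to be studied are the $q$-zeta values
\begin{equation}
\zeta_q(s)=\sum_{n\ge1}\frac{n^{s-1}q^n}{1-q^n}=\sum_{n\ge1}\sigma_{s-1}(n)q^n,
\qquad q=\frac1p,\quad p\in\mathbb Z,\quad |p|\ge2 .
\label{eq:1.3}
\end{equation}
The irrationality of $\zeta_q(1)$ goes back to Erd\H os \cite{Er} and Borwein \cite{Bo}.
For even $s$ the values are transcendental, by Nesterenko's theorem \cite{Ne}. For odd $s$,
Krattenthaler, Rivoal and Zudilin \cite{KRZ} proved that the values up to weight $A$ span a
space of dimension at least a constant times $\sqrt A$. Jouhet and Mosaki \cite{JM} refined
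this and showed that one of $\zeta_q(3),\zeta_q(5),\zeta_q(7),\zeta_q(9)$ is irrational.
These bounds give an irrational number among $\zeta_q(5),\zeta_q(7),\ldots,\zeta_q(39)$,
and more generally one of odd weight between $s$ and a constant times $s^2$. They say
nothing about a single weight. To our knowledge it has remained open whether $\zeta_q(5)$,
or $\zeta_q(s)$ for any other specified odd $s\ge5$, is irrational for even one $q=1/p$.
We settle this for $s=5$ and $s=7$.

Several ingredients come from elsewhere. The removal of even weights by well-poised
symmetry is due to Ball and Rivoal \cite{BR}, and the removal of low weights by
differentiation to Rivoal \cite{Ri} and Zudilin \cite{Z1}. Shifts by half a period have a
precedent in \cite{Z3}. Hankel determinants were applied to $q$-series by B\'ezivin
\cite{Be} and in \cite{KRVZ}, \cite{Z2}. The plan of forming a Hankel determinant from
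rational functions with many poles, and bounding its denominator one prime at a time, is
that of Fauzan's proof of the irrationality of $\zeta(5)$ \cite{Fa}. It has been developed
for the Riemann zeta function in \cite{FLSZ} and \cite{Da}. Section~4 below is a
$q$-counterpart of the results on windows of odd zeta values in \cite{Da}.

\begin{rem}
We do not prove that $\zeta_q(5)$ is
irrational for a prescribed $q$.
\end{rem}

In Section 2 we find the size of our determinants and prove that they do not vanish.

Section 3 collects two lemmas on denominators.

In Section 4 we take $a$ to be a power of $q$ and prove Theorem~\ref{thm:1}: for odd
$s\ge5$ there is an irrational $\zeta_q(j)$ with $j$ odd and $s\le j<16(s-2)/3$. In
particular, the bound $39$ above is lowered to $15$.

In Sections 5 and 6 we take $a=0$ and prove Theorem~\ref{thm:2}: for $s=5$ and for $s=7$,
at least two of $\zeta_q(s),\zeta_{-q}(s),\zeta_{q^2}(s),\zeta_{q^4}(s)$ are irrational.

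Section 7 records what is left open.

We end with some notation. From now on $k$ is an ordinary index. We write
$\theta=x\,d/dx$ and $t_+=\max(t,0)$, and for $w\ge2$ we put
\begin{equation}
g_w(x)=\theta^{w-1}\frac1{1-x},\qquad\text{so that}\qquad
\zeta_q(w)=\sum_{m\ge1}g_w(q^m).
\label{eq:1.4}
\end{equation}
The function $g_w$ lies in $(1-x)^{-w}\mathbb Z[x]$ and vanishes at $0$ and at $\infty$.
When $p=1/q$ is treated as an indeterminate, $\ord$ denotes the order at $p=0$. The
cyclotomic polynomial $\Phi_d$ has degree $\varphi(d)$.

\section{The determinants}
\label{sec:2}

Fix a real number $Q$ with $0<|Q|<1$ and a positive integer $B$. For $f$ holomorphic in
the unit disc, with $f(0)=0$, let
\begin{equation}
\nu(f)=\sum_{m\ge1}(\theta^{B-1}f)(Q^m).
\label{eq:2.1}
\end{equation}

\begin{lem}
\label{lem:1}
Let $h\to\infty$ through multiples of $B$. Suppose that $c$ is an integer with $c=O(h)$
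and $c/\log h\to\infty$, and that $|a|\le1/h$. Let $\omega$ be holomorphic in the unit disc,
with $|\omega|$ and $1/|\omega|$ bounded on $|x|\le|Q|^{1/2}$ uniformly in $h$. Put
$\tau=1/y=x/(1+ax^2)$ and
$$
\Delta=\det_{0\le i,j<h}\bigl(\nu(x^c\omega\,\tau^{i+j})\bigr).
$$
Then $\Delta\ne0$ for large $h$, and
\begin{equation}
\log|\Delta|=\Bigl(\frac{h^3}{3B}+\frac{ch^2}{2B}+O(h^2)\Bigr)\log|Q| .
\label{eq:2.2}
\end{equation}
\end{lem}

\begin{proof}
Write $i=B(\mu-1)+i'$ with $0\le i'<B$, and say that $i$ lies in block $\mu$. With
$\tau_m=\tau(Q^m)$, set
$$
\pi_i=(\tau-\tau_\mu)^{i'}\prod_{m=1}^{\mu-1}(\tau-\tau_m)^B,\qquad
N_i=Q^{\mu i'+B\binom\mu2}.
$$
Up to a constant and a power of $\tau$, this is a product of $B$ kernels \eqn{1.2} in base
$Q$. It is monic of degree $i$ in $\tau$, so we may replace $\tau^{i+j}$ by $\pi_i\pi_j$
in $\Delta$.

On $|x|\le|Q|^{1/2}$ we have $\tau-\tau_m=(x-Q^m)(1+O(1/h))$. Hence
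$\pi_i(Q^me^t)/N_i$ is uniformly bounded for $m\ge\mu$ and $|t|\le-\frac12\log|Q|$. For
$m=\mu$ it is $t^{i'}$ times a function whose value at $t=0$ is bounded away from zero.

Let $i,j$ lie in blocks $\mu,\mu'$. In the series for $\nu(x^c\omega\pi_i\pi_j)$ the terms
with $m<\max(\mu,\mu')$ vanish, because $\pi_i\pi_j$ has a zero of order at least $B$ at
$Q^m$. By Leibniz's rule and Cauchy's estimates, each remaining term is
$O(c^{B-1}|Q|^{cm}|N_iN_j|)$.

Divide row $i$ and column $i$ by $N_i|Q|^{c\mu/2}$, for every $i$. The matrix becomes
$M+M'$. Here $M$ is block diagonal and consists of the terms with $m=\mu=\mu'$, while all
entries of $M'$ are $O(c^{B-1}|Q|^{c/2})$. In a block of $M$ the entries are $O(c^{B-1})$,
those with $i'+j'\ge B$ vanish, and those with $i'+j'=B-1$ are bounded above and below in
absolute value. Thus $|\det M|=e^{O(h)}$, and the entries of $M^{-1}$ are $O(c^{B^2})$.
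Since $c/\log h\to\infty$, the entries of $M^{-1}M'$ tend to zero faster than any power of
$1/h$. So $\det(M+M')\sim\det M$. Finally,
$N_i^2|Q|^{c\mu}=|Q|^{(i^2+ci)/B+O(h)}$, and the product over $i$ gives \eqn{2.2}.
\end{proof}

\section{Cyclotomic denominators}
\label{sec:3}

In both applications we assume that certain $q$-zeta values are rational. We freeze those
rational numbers and regard $\Delta$ as a rational function of an indeterminate $p$. The
next lemma then gives a lower bound to set against \eqn{2.2}.

\begin{lem}
\label{lem:2}
Let $\Delta$ be an $h\times h$ determinant. Suppose that its entries, multiplied by a fixed
positive integer $C$, lie in the ring generated over $\mathbb Z$ by $p$, $1/p$ and the
$1/(1-p^m)$, $m\ge1$. Suppose also that $\ord\Delta\ge v$, and that at the primitive $d$th
roots of unity $\Delta$ has poles of order at most $w_d\ge0$. If $\Delta$ does not vanish
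at an integer $p$ with $|p|\ge2$, then at that integer
\begin{equation}
\frac{\log|\Delta|}{\log|p|}\ge v-\sum_d\varphi(d)w_d-O\Bigl(h+\sum_dw_d\Bigr).
\label{eq:3.1}
\end{equation}
\end{lem}

\begin{proof}
We may take $v$ and the $w_d$ to be integers. Then
$C^hp^{-v}\prod_d\Phi_d(p)^{w_d}\Delta$ is a polynomial in $p$. It is a quotient of an
integer polynomial by a monic integer polynomial, so it has integer coefficients. Its value
is therefore at least $1$ in absolute value. It remains to note that
$|\Phi_d(p)|\le|p|^{\varphi(d)}\prod_{m\ge1}(1-2^{-m})^{-1}$, by M\"obius inversion of
$p^d-1=\prod_{e\mid d}\Phi_e(p)$.
\end{proof}

To find the $w_d$ we split the matrix into pieces.

\begin{lem}
\label{lem:3}
Let $G=\sum_\alpha G_\alpha$ be an $h\times h$ matrix of rational functions. Suppose that
at a given point every $r\times r$ minor of $G_\alpha$ has order at least
$-\psi_\alpha(r)$, where $\psi_\alpha(0)=0$. Then $\det G$ has order at least
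$-\max\sum_\alpha\psi_\alpha(r_\alpha)$, the maximum being over $r_\alpha\ge0$ with
$\sum r_\alpha=h$.
\end{lem}

\begin{proof}
Expand by linearity in the rows and then by Laplace's rule. This writes $\det G$ as a
signed sum of products of minors, one from each $G_\alpha$, with sizes adding up to $h$.
\end{proof}

By the Cauchy--Binet formula, the hypothesis on $G_\alpha$ may be checked after any change
of basis that is invertible at the point. The basis may depend on $\alpha$.

We shall also use the following consequence of
$\sum_{d\le x}\varphi(d)\sim3x^2/\pi^2$. If $F$ is piecewise continuous on $(0,\infty)$,
has bounded support and is $O(1/x)$, then
\begin{equation}
\sum_{d\ge1}\varphi(d)\,nF(d/n)\sim\frac{6n^3}{\pi^2}\int_0^\infty xF(x)\,dx .
\label{eq:3.2}
\end{equation}
An error $O(1+n^2/d^2)$ in $w_d$, for $d=O(n)$, changes $\sum\varphi(d)w_d$ by only
$O(n^2\log n)$. In both applications $\sum w_d=O(n^2\log n)$, so the error term in
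\eqn{3.1} is negligible as well.

\section{Well-poised series and windows of odd weights}
\label{sec:4}

\begin{thm}
\label{thm:1}
Let $q=1/p$ with $p\in\mathbb Z$, $|p|\ge2$, and let $s\ge5$ be odd. Then $\zeta_q(j)$ is
irrational for some odd $j$ with $s\le j<16(s-2)/3$. In particular, at least one of
$\zeta_q(5),\zeta_q(7),\ldots,\zeta_q(15)$ is irrational.
\end{thm}

Put $B=s-2$, and let $A$ be the least even integer with $A\ge13B/3$. Then
$A+B-2<16B/3$. We assume that $\zeta_q(w)$ is rational for all odd $w$ with
$B+2\le w\le A+B-2$, and we derive a contradiction.

Let $K$ be large, and put $N=2K-1$, $a=q^N$ and $y_k=q^k+q^{N-k}$. Since
$x(y-y_k)=(1-q^kx)(1-q^{N-k}x)$, we have
\begin{equation}
R(x):=\frac{1/x-ax}{\prod_{k=0}^{K-1}(y-y_k)^A}
=\frac{(1-ax^2)\,x^{AK-1}}{(x)_{2K}^A}.
\label{eq:4.1}
\end{equation}
The first denominator is a constant multiple of $W_K(q^{1-K})^A$. Let $h$ be the largest
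multiple of $B$ not exceeding $AK/2-\sqrt K$. With $Q=q$ in \eqn{2.1}, set
$$
\Delta=\det_{0\le i,j<h}\bigl(\nu(y^{i+j}R)\bigr).
$$
After the rows and columns are reversed, Lemma~\ref{lem:1} applies with $c=AK-2h+1$ and
$\omega=(1-ax^2)(1+ax^2)^{2h-2}/(x)_{2K}^A$. Hence $\Delta\neq0$ for large $K$, and
\begin{equation}
\frac{\log|\Delta|}{\log|p|}\sim-\frac{A^3K^3}{24B}.
\label{eq:4.2}
\end{equation}

Next we show that the entries are rational. Let $f$ be $R$ times a polynomial in $y$ of
degree at most $2h-2$. Then $f$ vanishes at $0$ and $\infty$, so
$$
f=\sum_{k=0}^N\sum_{i=0}^{A-1}b_{k,i}\,\theta^i\frac1{1-q^kx},\qquad
\sum_kb_{k,0}=0 .
$$
The reflection $x\mapsto1/(ax)$ sends $f$ to $-f$, $\theta$ to $-\theta$, and
$1/(1-q^kx)$ to $1-1/(1-q^{N-k}x)$. Therefore $b_{N-k,i}=(-1)^ib_{k,i}$, and
$\sum_kb_{k,i}=0$ for odd $i$ too. It follows that
\begin{equation}
\nu(f)=\sum_{k,i}b_{k,i}\Bigl(X_{B+i}-\sum_{m=1}^kg_{B+i}(q^m)\Bigr),
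\label{eq:4.3}
\end{equation}
where $X_w=\zeta_q(w)$ for odd $w$ with $B+2\le w\le A+B-2$, and $X_w=0$ otherwise.

We freeze the rational numbers $X_w$, let $p$ be an indeterminate, and take \eqn{4.3} as
the definition of $\nu$. The coefficient of $t^{-i-1}$ in $f(q^{-k}e^t)$ is
$\pm\,i!\,b_{k,i}$. Thus the entries of $\Delta$ have the form required in
Lemma~\ref{lem:2}, with $C$ independent of $K$.

Consider first the point $p=0$, and take $f=y^uR$. Put $x=p^ke^t$ and $j=|k-K|$. The
coefficients of $y$, as a series in $t$, have order at least $-K-j$. Those of
$x^{AK}/(x)_{2K}^A$ have order at least
$$
AKk+\tfrac12A(2K-k)^2-O(K)=\tfrac32AK^2+\tfrac12Aj^2-O(K).
$$
The brackets in \eqn{4.3} are regular at $p=0$. Minimizing over $j$, we get
$$
\ord\nu(y^uR)\ge\chi(u)-O(K),\qquad \chi(u)=\tfrac32AK^2-uK-\frac{u^2}{2A}.
$$
As $\chi$ is concave, $\chi(i+j)\ge\frac12(\chi(2i)+\chi(2j))$. Consequently
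\begin{equation}
\ord\Delta\ge\sum_{i<h}\chi(2i)-O(K^2)=\bigl(\tfrac5{12}A^2+o(1)\bigr)K^3 .
\label{eq:4.4}
\end{equation}

Now let $\zeta$ be a primitive $d$th root of unity. Put $\varepsilon=q-\zeta$, and let
$\mathcal O$ be the local ring at $q=\zeta$. Call $k,k'\in[0,N]$ equivalent if
$k'\equiv k$ or $k'\equiv N-k\pmod d$. Splitting the sum over $k$ in \eqn{4.3} into
equivalence classes splits the matrix into pieces $G_{\mathcal C}$. Take $k_0\in\mathcal C$,
and let $\ell$ be the number of $k\in[0,N]$ with $k\equiv k_0\pmod d$. By symmetry $\ell$
does not depend on the choice of $k_0$.

For $G_{\mathcal C}$ we use the basis $(y-y_{k_0})^i$. Let $k\in\mathcal C$ and put
$x=q^{-k}e^{\varepsilon T}$. In $\mathcal O[[T]]$, one factor of $(x)_{2K}$ is
$\varepsilon T$ times a unit, $\ell-1$ factors are $\varepsilon$ times a unit, and the
others are units. Moreover $y-y_{k_0}$ is divisible by $\varepsilon$. So for
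$f=(y-y_{k_0})^uR$ the coefficient $b_{k,i}$ has order at least $u-A\ell+i+1$. The bracket
in \eqn{4.3} has order at least $-B-i$. Hence the $(i,j)$ entry of $G_{\mathcal C}$ has
order at least $i+j-A\ell-B+1$, and we may take
\begin{equation}
\psi_{\mathcal C}(r)=r(A\ell+B-r)
\label{eq:4.5}
\end{equation}
in Lemma~\ref{lem:3}. If $\ell=1$, then all $k\in\mathcal C$ are less than $d$. In that
case $G_{\mathcal C}$ has no pole, and we take $\psi_{\mathcal C}=0$.

For $d\ge2K$ this gives $w_d=0$. For $K<d<2K$ we have $\ell\le2$, and there are
$K-d/2+O(1)$ classes with $\ell=2$. So we may take
\begin{equation}
w_d=\tfrac14(2A+B)^2(K-d/2)+O(1).
\label{eq:4.6}
\end{equation}
For $d\le K$ we use $\psi_{\mathcal C}(r)\le Br+A^2\ell^2/4$. The sum of $\ell^2$ over all
residues modulo $d$ is $2K+2\sum_{j\ge1}(2K-jd)_+$. With at most two exceptions, each class
consists of two residues. So we may take
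\begin{equation}
w_d=\tfrac12ABK+\tfrac14A^2\Bigl(K+\sum_{j\ge1}(2K-jd)_+\Bigr)+O(K^2/d^2).
\label{eq:4.7}
\end{equation}
By \eqn{3.2}, $K^{-3}\sum\varphi(d)w_d$ tends to
\begin{multline}
\frac6{\pi^2}\Bigl\{\frac{AB}4+\frac{A^2}4\Bigl(\frac12+\frac23
+\frac43\Bigl(\frac{\pi^2}6-1\Bigr)\Bigr)+\frac{(2A+B)^2}{12}\Bigr\}\\
=\frac{A^2}3+\frac{7A^2+14AB+2B^2}{4\pi^2}.
\label{eq:4.8}
\end{multline}
We insert \eqn{4.2}, \eqn{4.4} and \eqn{4.8} into \eqn{3.1}. With $\lambda=A/B$, the
result is
$$
\frac{\lambda^3+2\lambda^2}{7\lambda^2+14\lambda+2}\le\frac6{\pi^2}<0.608 .
$$
The left side increases with $\lambda$, and at $\lambda=13/3$ it equals
$3211/5241>0.612$. This contradiction proves Theorem~\ref{thm:1}.

\section{The degenerate case and the weights five and seven}
\label{sec:5}

The multiple poles in \eqn{4.1} bring in several weights at once. To isolate one weight we
must use simple poles. We compensate by placing them on four cosets of $q^{2\mathbb Z}$,
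and by letting our functions have a polynomial part.

\begin{thm}
\label{thm:2}
Let $q=1/p$ with $p\in\mathbb Z$, $|p|\ge2$, and let $s=5$ or $s=7$. Then at least two of
the numbers
\begin{equation}
\zeta_q(s),\qquad\zeta_{-q}(s),\qquad\zeta_{q^2}(s),\qquad\zeta_{q^4}(s)
\label{eq:5.1}
\end{equation}
are irrational. In particular, $\zeta_{1/p}(s)$ is irrational for infinitely many positive
integers $p$.
\end{thm}

The second assertion follows from the first: for every prime $p$, one of $p,p^2,p^4$ is
such an integer.

Write $g=g_s$, and let $X_{\pm,\iota}$ be the sum of $g(\pm q^j)$ over all $j\ge1$ with
$j\equiv\iota\pmod2$. Since $g(x)+g(-x)=2^sg(x^2)$,
\begin{align*}
X_{+,0}&=\zeta_{q^2}(s), & X_{+,1}&=\zeta_q(s)-\zeta_{q^2}(s),\\
X_{-,0}&=2^s\zeta_{q^4}(s)-\zeta_{q^2}(s), & X_{-,1}&=\zeta_{-q}(s)-\zeta_{q^2}(s).
\end{align*}
The same identity shows that these four numbers add up to $2^s\zeta_{q^2}(s)$. That is,
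$$
\zeta_q(s)+\zeta_{-q}(s)+2^s\zeta_{q^4}(s)=(2^s+2)\,\zeta_{q^2}(s).
$$
So if three of the numbers \eqn{5.1} are rational, then so is the fourth, and so are all
the $X_{\pm,\iota}$. We assume this from now on.

Let $n$ be a large multiple of $2s$, and put
$$
K=10n,\qquad h=16n,\qquad c=n,\qquad D_K(x)=(x^2;q^2)_K .
$$
Up to a monomial, $D_K$ is the product $W_K(q^{1-K})W_K(-q^{1-K})$ of two kernels with
$a=0$. Take $Q=q^2$ and $B=s$ in \eqn{2.1}, and set
$$
\Delta=\det_{0\le i,j<h}\bigl(\nu(x^{i+j+c}/D_K)\bigr).
$$
Lemma~\ref{lem:1} applies with $a=0$ and $\omega=1/D_K$. Since
$\frac27(16^3/3+16^2/2)=1280/3$, for large $n$ we have
\begin{equation}
\Delta\ne0,\qquad\frac{\log|\Delta|}{\log|p|}\le-426\,n^3 .
\label{eq:5.2}
\end{equation}

The functional is determined by $\nu(1)=0$ and by
\begin{equation}
\nu(x^r)=\frac{r^{s-1}}{p^{2r}-1},\qquad
\nu\Bigl(\frac1{1-ux}\Bigr)=X_{\pm,k\bmod2}-\sum_{0\le t<k/2}g(uq^{-2t}),
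\label{eq:5.3}
\end{equation}
where $r\ge1$, $u=\pm q^k$ and $k\ge0$. As before we freeze the $X_{\pm,\iota}$, let $p$ be
an indeterminate, and take \eqn{5.3} as a definition. Partial fractions show that the
entries of $\Delta$ have the form required in Lemma~\ref{lem:2}, with $C$ independent of
$n$. One checks on the functions in \eqn{5.3} that
\begin{equation}
\nu(f(x))-\nu(f(q^2x))=(\theta^{s-1}f)(q^2).
\label{eq:5.4}
\end{equation}

In the rest of this section we estimate $\ord\Delta$. For a polynomial
$\rho=\sum\rho_rx^r$ over $\mathbb Q(p)$, put $v_m(\rho)=\min_r(\ord\rho_r+rm)$. This is
additive on products.

In the partial fraction expansion of $\rho/D_K$, the coefficient of $1/(1\mp q^kx)$ has
order at least $v_k(\rho)+(K-k)(K-k-1)$. The coefficients of the polynomial part have order
at least $v_0(\rho)+K(K-1)$, since $D_K=\pm p^{-K(K-1)}\prod_{k<K}(x^2-p^{2k})$. All the
values \eqn{5.3} are regular at $p=0$. This proves the case $L=0$ of the following claim.

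Let $0\le2L\le K$, and suppose that $\rho$ is divisible by
$\prod_{t=0}^{L-1}\Lambda_t$, where
$$
\Lambda_t=(x-p^{2t})^8(x+p^{2t})(x-p^{2t+1})(x+p^{2t+1}).
$$
Then
\begin{equation}
\ord\nu(\rho/D_K)\ge\min_{2L\le m\le K}\bigl(v_m(\rho)+(K-m)^2\bigr)-K .
\label{eq:5.5}
\end{equation}
Indeed, $f=\rho/D_K$ has no pole at $\pm p^k$ for $k<2L$, and it has a zero of order at
least $7\ge s$ at $p^{2t}$ for $t<L$. So $L$ applications of \eqn{5.4} give
$\nu(f)=\nu(f(p^{2L}x))$. Now $f(p^{2L}x)=\tilde\rho/D_{K-2L}$, where
$$
\tilde\rho=\rho(p^{2L}x)\Big/\prod_{k<2L}(1-p^{4L-2k}x^2)
$$
is a polynomial with $v_m(\tilde\rho)=v_{m+2L}(\rho)$ for $m\ge0$. The case $L=0$, applied
to $\tilde\rho$, gives \eqn{5.5}.

We now choose the basis. Let $i_0=K-c/2=19n/2$. For $i\le i_0$ put $\pi_i=x^i$ and
$L_i=0$. For $i>i_0$ put $L_i=\lfloor(i-i_0)/11\rfloor$ and
$$
\pi_i=x^{\,i-11L_i}\prod_{t<L_i}\Lambda_t .
$$
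Each $\pi_i$ is monic of degree $i$. We apply \eqn{5.5} to $\rho=x^c\pi_i\pi_j$ with
$L=\max(L_i,L_j)$. It shows that the $(i,j)$ entry has order at least
$\frac12(\lambda_i+\lambda_j)-K$, where
$$
\lambda_i=\min_{2L_i\le m\le K}\bigl(2v_m(\pi_i)+cm+(K-m)^2\bigr).
$$
For $i\le i_0$, completing the square gives $\lambda_i\ge K^2-(i_0-i)^2$. For $i>i_0$ and
$m\ge2L_i$ we have $v_m(\pi_i)\ge i_0m+11L_i(L_i-1)$. Since $2i_0+c=2K$, it follows that
$$
\lambda_i\ge K^2+(2L_i)^2+22L_i(L_i-1)=K^2+\tfrac{26}{121}(i-i_0)^2-O(n).
$$
Summing over $i$, we obtain for large $n$
\begin{equation}
\ord\Delta\ge\Bigl(1600-\frac13\Bigl(\frac{19}2\Bigr)^3
+\frac{26}{363}\Bigl(\frac{13}2\Bigr)^3\Bigr)n^3-O(n^2)\ge1333\,n^3 .
\label{eq:5.6}
\end{equation}

\section{The four cosets at a root of unity}
\label{sec:6}

It remains to bound the poles of $\Delta$ at a root of unity $q=\zeta$. Let $e$ be the
order of $\zeta^2$. For each $e$ there are $2\varphi(e)$ such $\zeta$. We shall find a bound
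$w(e)$ that depends only on $e$. The sum in \eqn{3.1} is then
$2\sum_e\varphi(e)w(e)$.

Sort the $2K$ quantities $u=\pm q^k$, $0\le k<K$, into classes according to their value
$u_0$ at $q=\zeta$. This value is a $2e$th root of unity. The class of $u_0$ has one member
for each $k$ with $\zeta^{2k}=u_0^2$. So its exponents fill out one residue class modulo
$e$ in $[0,K)$, and each residue belongs to two values of $u_0$. Let $\ell$ be the size of
the class.

Call $u$ singular if the sum in \eqn{5.3} contains a term with a pole at $\zeta$. This
requires $u_0=\zeta^{2t}$ for some $t$ with $0\le2t<k$, and the pole has order at most $7$.
If $u_0=\zeta^{2t}$ with $0\le t<e$, then the exponents in the class are congruent to $2t$
modulo $e$, and the singular ones are those greater than $2t$. Hence the number $\sigma$ of
singular members is as follows.
\begin{enumerate}
\item[(I)] If $u_0=\zeta^{2t}$ with $0\le t<e/2$, then $\sigma=(\ell-1)_+$.
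\item[(II)] If $u_0=\zeta^{2t}$ with $e/2\le t<e$, then $\sigma=(\ell-2)_+$.
\item[(III)] For the other $e$ values of $u_0$, we have $\sigma=0$.
\end{enumerate}

Partial fractions split the matrix of $\Delta$ into one piece $G_{\mathcal C}$ for each
class and one piece $G_0$ from the polynomial parts.

The $(i,j)$ entry of $G_{\mathcal C}$ is $\sum_{u\in\mathcal C}\gamma_uu^{-i-j}$. Here
$\gamma_u$ has order at least $1-\ell$ if $u$ is not singular, and at least $-6-\ell$ if it
is. By the Cauchy--Binet formula, an $r\times r$ minor is a sum over $r$-element subsets of
$\mathcal C$. Each term is the product of the $r$ numbers $\gamma_u$ and two alternants,
and each alternant has order at least $\binom r2$. So the minor vanishes if $r>\ell$, and
otherwise we may take
\begin{equation}
\psi_{\mathcal C}(r)=r(\ell-r)+7\min(r,\sigma).
\label{eq:6.1}
\end{equation}

The entries of $G_0$ have at most simple poles. By \eqn{5.3}, a pole can occur only if the
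polynomial part has degree at least $e$, that is, if $i+j+c-2K\ge e$. Since
$2h+c-2K=13n$, this happens in at most $(13n-e)_+$ rows. So we may take
\begin{equation}
\psi_0(r)=\min\bigl(r,(13n-e)_+\bigr).
\label{eq:6.2}
\end{equation}

To add up over the classes, note that for $j\ge1$ the sum of $(\ell-j)_+$ over a full set
of residues modulo $e$ is $(K-je)_+$. The classes of type I occupy the even residues in
$[0,e)$, and those of type II occupy the residues of the same parity as $e$. All the classes
together occupy each residue twice. Therefore the sums of $(\ell-j)_+$ over types I, II and
III are
\begin{equation}
\tfrac12(K-je)_+,\qquad\tfrac12(K-je)_+,\qquad(K-je)_+,
\label{eq:6.3}
\end{equation}
each with an error $O(1+K/e)$. They vanish for $j>K/e$. The total error in what follows is
thus $O(1+K^2/e^2)$, which is negligible, and we omit it.

Suppose first that $e>6n$, so that $\ell\le2$. A class with $\ell\le1$ contributes nothing.
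For $\ell=2$ the maximum of \eqn{6.1} is $8$ in type I and $1$ in the other types.
Lemma~\ref{lem:3} gives
\begin{equation}
w(e)=\tfrac{11}2(K-e)_++(13n-e)_+ .
\label{eq:6.4}
\end{equation}

Now suppose that $e\le6n$. Since $\psi_0(r)\le r$, Lemma~\ref{lem:3} bounds the order of
the pole by
$$
h+\sum_{\mathcal C}\max_r\bigl(\psi_{\mathcal C}(r)-r\bigr).
$$
In passing from $r$ to $r+1$, the quantity $\psi_{\mathcal C}(r)-r$ increases by
$\ell+5-2r$ if $r<\sigma$, and by $\ell-2-2r$ otherwise. Adding the positive increments, we
find that its maximum is at most
\begin{align*}
&7(\ell-1)_++(\ell-9)_++(\ell-11)_++\cdots&&\text{in type I},\\
&8(\ell-2)_++(\ell-11)_++(\ell-13)_++\cdots&&\text{in type II},\\
&(\ell-2)_++(\ell-4)_++(\ell-6)_++\cdots&&\text{in type III}.
\end{align*}
By \eqn{6.3} we may therefore take
\begin{multline}
w(e)=16n+\tfrac72(K-e)_++4(K-2e)_++\sum_{i\ge1}(K-2ie)_+\\
+\frac12\sum_{\substack{j\ge9\\ j\text{ odd}}}(K-je)_+
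+\frac12\sum_{\substack{j\ge11\\ j\text{ odd}}}(K-je)_+ .
\label{eq:6.5}
\end{multline}

Write $w(e)=nF(e/n)$, and split $\frac{11}2=\frac72+2$ in \eqn{6.4}. We have
$\int_0^\infty x(10-jx)_+\,dx=500/(3j^2)$. The sums of $j^{-2}$ over odd $j\ge9$ and over
odd $j\ge11$ are less than $1/16$ and $1/20$, by comparison with $1/(j^2-1)$. Hence
\begin{align*}
\int_0^\infty xF(x)\,dx
&<\frac{500}3\Bigl(\frac72+1+\frac{\pi^2}{24}+\frac1{32}+\frac1{40}\Bigr)
+\int_0^616x\,dx\\
&\qquad+\int_6^{13}x(13-x)\,dx+2\int_6^{10}x(10-x)\,dx\\
&<828+288+\frac{1225}6+\frac{352}3<1438 .
\end{align*}
Since $12\cdot1438/\pi^2<1749$, formula \eqn{3.2} shows that
$2\sum_e\varphi(e)w(e)\le1749\,n^3$ for large $n$. Together with \eqn{5.6},
Lemma~\ref{lem:2} now gives
$$
\frac{\log|\Delta|}{\log|p|}\ge(1333-1749)\,n^3-o(n^3)=-416\,n^3-o(n^3).
$$
This contradicts \eqn{5.2}, and Theorem~\ref{thm:2} is proved.

\section{Concluding remarks}
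\label{sec:7}

At $p=2$, Theorem~\ref{thm:2} shows that at least one of
$$
\sum_{n\ge1}\frac{\sigma_4(n)}{2^n},\qquad
\sum_{n\ge1}\frac{\sigma_4(n)}{4^n},\qquad
\sum_{n\ge1}\frac{\sigma_4(n)}{16^n}
$$
is irrational, and the same holds with $\sigma_6$ in place of $\sigma_4$. The argument does
not say which one. To treat a prescribed base in this way, one would have to keep the poles
on a single coset, and we have not been able to make the estimates strong enough for that.

The four cosets in Section~5 are the points of order dividing $2$ in
$\mathbb C^*/q^{2\mathbb Z}$. We chose them because each constant attached to them is a
rational combination of $q$-zeta values of the same weight. For a fixed odd $s\ge9$, the
question whether $\zeta_{1/p}(s)$ is irrational for some $p$ remains open, although
Theorem~\ref{thm:1} provides an irrational value of comparable weight for every $p$.

\end{document}
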